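\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}[theorem]{Algorithm}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bl}{B^{(\ell)}}
\newcommand{\Dl}{D^{(\ell)}}
\newcommand{\Dt}{\widetilde D^{(\ell)}}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Robust spectral community detection:\\ a proof by random vertex deletion}
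\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper concerns community detection in the sparse stochastic block model. Let $\Bl$ count
self-avoiding paths of length $\ell\asymp\log n$, and let $\Dl$ mark the pairs of vertices at distance
$\ell$. Stephan and Massouli\'e showed that both matrices have one large eigenvalue for each direction
above the Kesten--Stigum threshold. They deduced that the second eigenvector of $\Dl$ detects the
communities, even after an adversary alters the edges among $n^\varepsilon$ vertices.

We give a short, self-contained proof, for the same range of parameters. The hard step is to bound the
remaining eigenvalues, which was previously done by the trace method. We observe that the rows of the path
matrix indexed by a small random set of vertices become independent once paths are forbidden to re-enter
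that set. A matrix Chernoff bound then passes from length $t-1$ to length $t$ at the cost of a factor
$1+O(1/\ell)$. No centred path matrices, enumeration of closed walks or limit theorems for branching
processes are needed.
\end{abstract}

\section{Introduction}

\subsection{Background}

The stochastic block model (SBM) of \cite{HLL} is the standard test case for algorithms that look for
communities in a graph. When the average degree is bounded, one can only hope to find labels that are
correlated with the true ones. It was predicted in \cite{DKMZ} that this can be done efficiently above the
Kesten--Stigum threshold. This was confirmed for two communities in \cite{Mas,MNS18}, with a matching
impossibility result in \cite{MNS15}, and for more communities in \cite{BLM,AS}.

The spectral methods of \cite{Mas,BLM} count paths, and are therefore easily misled by a small clique.
Stephan and Massouli\'e \cite{SM} showed that the distance matrix reaches the same threshold for any number
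of blocks, and tolerates a perturbation of polynomial size. The two-block distance matrix was analysed
independently in \cite{ABRS}. More elaborate algorithms now tolerate a constant fraction of corrupted
edges \cite{DDNS,MRW,HHMRS}.

The difficult part of \cite{SM} is the \emph{weak Ramanujan property}, that is, the upper bound on the
uninformative eigenvalues. All proofs of it that we know follow \cite{Mas}. One expands the path matrix
around a centred version, and bounds the centred matrices and the remainders through high traces, by
encoding and counting closed walks. Both \cite{SM} and \cite{ABRS} import this step from \cite{Mas}, and
\cite{SM} also imports most of its local analysis from \cite{BLM}. Recent work such as \cite{HHMRS} takes
as an input the non-backtracking version of the bound, which \cite{BLM} proves by the same method.

We replace this step by an induction on the length of the paths. The tools are classical: decoupling by a
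random subset of indices, as in \cite{BT}, and a bound on sums of independent rank-one matrices
\cite{Rud,AW,Oli}. Decoupling and matrix concentration have served before as a substitute for the trace
method, for matrices with low-degree polynomial entries \cite{RT,TW} and for geometric graphs \cite{FZ}.
The general recursions of \cite{RT,TW} lose at least a constant factor for each unit of degree. At degree
$\ell\asymp\log n$ this is a power of $n$, too much to reach the threshold. What is new here, to our
knowledge, is a decoupling whose losses have a bounded product over all $\ell$ steps.

The other parts of the proof are streamlined versions of known arguments. The local analysis is a second
moment computation in the tradition of \cite{KS,Mas,BLM}. The algorithm and the arguments of
Section~\ref{sec:D} are those of \cite{SM}. That a correlated vector suffices for rounding is standard; see
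for instance \cite{MRW,DM}.

\subsection{Summary of main results}

\begin{definition}
Fix a probability vector $\pi$ on $[r]$ and a symmetric $r\times r$ matrix $W$ with nonnegative entries.
In the SBM $G$ on $V=[n]$, the \emph{types} $\sigma(v)$ are independent with law $\pi$. Given the types,
each pair $\{u,v\}$ is an edge independently with probability $W_{\sigma(u)\sigma(v)}/n$. (We take
$n\ge\max W_{ij}$.)
\end{definition}

\begin{definition}
The \emph{overlap} of an estimate $\hat\sigma$ is
\[
\ov(\sigma,\hat\sigma)=\max_{\rho\in\mathfrak S_r}\frac1n\sum_{v\in V}
\one_{\hat\sigma(v)=\rho(\sigma(v))}-\max_i\pi_i .
\]
An algorithm achieves \emph{partial reconstruction} if its overlap exceeds a positive constant with
probability tending to $1$ (w.h.p.).
\end{definition}

\begin{definition}
The entry $B^{(t)}_{uv}$ of the \emph{path expansion matrix} is the number of self-avoiding paths of length
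$t$ from $u$ to $v$. The \emph{distance matrix} is given by $D^{(t)}_{uv}=\one_{d(u,v)=t}$, where $d$ is the
distance in $G$.
\end{definition}

The following two theorems are the main results of \cite{SM}.

\begin{theorem}\label{thm:main1}
Let $\pi\equiv1/r$. Suppose that $W/r$ is positive regular with constant row sums, and that its two
eigenvalues of largest modulus satisfy $\mu_2^2>\mu_1$. Let $\ell\sim\kappa\log_{\mu_1}n$ with
$0<\kappa<1/12$. Then rounding a second eigenvector of $\Bl$, or of $\Dl$, achieves partial reconstruction.
\end{theorem}

\begin{definition}
An \emph{adversary of strength $\gamma$} sees $(G,\sigma)$, chooses a set of at most $\gamma$ vertices, and
adds or removes any edges with both endpoints in this set.
\end{definition}

\begin{theorem}\label{thm:main2}
In the setting of Theorem~\ref{thm:main1}, the algorithm based on the distance matrix achieves partial
reconstruction against every adversary of strength $\gamma=o\big((\mu_2^2/\mu_1)^{\ell/2}/\log n\big)$.
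This is optimal up to the factor $\log n$.
\end{theorem}

Both follow from the detailed statements below, which we prove without using any result on random graphs.
Apart from textbook linear algebra and probability, our only input is the Golden--Thompson inequality.

\subsection{Detailed setting and results}

\subsubsection*{Stochastic block model}

We now allow a general $\pi$, and set $M=\operatorname{diag}(\pi)W$. Throughout, $M$ is positive regular
(some power of it has positive entries; in particular all $\pi_i>0$), and
\[
\sum_i\pi_iW_{ij}=\alpha>1\quad\text{for all }j,\qquad
\ell\sim\kappa\log_\alpha n\quad\text{with }0<\kappa<1/12 .
\]
The matrix $M^\top$ is self-adjoint on $L^2(\pi)$. Fix any orthonormal basis
$\phi_1=\one,\phi_2,\dots,\phi_r$ of this space made of its eigenvectors, so that
\begin{equation}\label{eq:basis}
\sum_i\pi_i\phi_j(i)\phi_k(i)=\delta_{jk},\qquad W_{ij}=\sum_k\mu_k\phi_k(i)\phi_k(j).
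\end{equation}
By the Perron--Frobenius theorem we may order the eigenvalues as
$\alpha=\mu_1>|\mu_2|\ge\dots\ge|\mu_r|$. Let $r_0$ be the number of indices $k$ with $\mu_k^2>\alpha$, and
let $\tau=\mu_2^2/\alpha$. The Kesten--Stigum condition is $\tau>1$, or equivalently $r_0>1$.

\subsubsection*{Path expansion matrix}

For $k\in[r]$ let $\chi_k(v)=\phi_k(\sigma(v))$. For $k\in[r_0]$ let
\[
\varphi_k=\frac{\Bl\chi_k}{\norm{\Bl\chi_k}},\qquad
\theta_k=\mu_k^\ell\sum_{i=0}^{\ell}\Big(\frac{\alpha}{\mu_k^2}\Big)^i
\sim\frac{\mu_k^\ell}{1-\alpha/\mu_k^2}.
\]
Set $\Delta=(\log n)^{7/2}\alpha^{\ell/2}$, and note that $\Delta=o(|\theta_{r_0}|)$. The eigenvalues
$\lambda_1(X),\lambda_2(X),\dots$ of a symmetric matrix $X$ are listed by decreasing modulus.

\begin{theorem}\label{thm:B}
The following hold w.h.p.
\begin{enumerate}
\item For $k\in[r_0]$, $\lambda_k(\Bl)=\theta_k+O(\Delta)$, up to permuting indices with equal $|\mu_k|$.
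In particular $|\lambda_k(\Bl)|=\Theta(|\mu_k|^\ell)$.
\item For $k>r_0$, $\lambda_k(\Bl)=O(\Delta)$.
\item Let $k\in[r_0]$ and $J=\{j:\mu_j^\ell=\mu_k^\ell\}$. Let $\boldsymbol\varphi$ be the matrix with
columns $\varphi_j$, $j\in J$. Let the columns of $\boldsymbol\xi$ be orthonormal eigenvectors of $\Bl$ for
its $|J|$ eigenvalues closest to $\theta_k$. Then, for some orthogonal matrix $Q$,
\[
\norm{\boldsymbol\varphi Q-\boldsymbol\xi}=O\big(\alpha^{\ell/2}|\mu_k|^{-\ell}\big).
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The set $J$ indexes one eigenspace of $M$, as in \cite{SM}, unless $\ell$ is even and $-\mu_k$ is also an
eigenvalue. In that case the two eigenspaces have the same $\theta_k$, and (iii) treats them together. The
statement in \cite{SM} does not single out this case, but its proof needs an eigenvalue gap that is then
absent, and we do not claim to separate the two spaces. The results on reconstruction and robustness hold
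in this case too.
\end{remark}

\begin{algo}[\cite{SM}]\label{algo}
Given a symmetric matrix $X$ and a constant $K$, take any eigenvector $\xi$ for $\lambda_2(X)$ with
$\norm\xi^2=n$. Independently for each vertex $v$, output the label $1$ with probability
$\frac12+\frac1{2K}\xi(v)\one_{|\xi(v)|\le K}$, and the label $2$ otherwise.
\end{algo}

\begin{theorem}\label{thm:algo}
Suppose that $\pi\equiv1/r$ and $\tau>1$, and fix $K>\sqrt{r\tau/(\tau-1)}$. Then w.h.p.\
Algorithm~\ref{algo} applied to $\Bl$ satisfies
\begin{equation}\label{eq:ov}
\ov(\sigma,\hat\sigma)\ge\frac1{rK}\Big(\sqrt{1-1/\tau}-\frac{\sqrt r}{K}\Big)-o(1).
\end{equation}
\end{theorem}

\subsubsection*{The distance matrix}

\begin{theorem}\label{thm:D}
Theorems~\ref{thm:B} and~\ref{thm:algo} remain true for $\Dl$. The vectors $\varphi_k$ may be defined with
either matrix.
\end{theorem}

\subsubsection*{Graph perturbation}

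Write $\Dt$ for the distance matrix of the graph produced by the adversary. In the next two theorems we
keep the assumptions of Theorem~\ref{thm:algo}.

\begin{theorem}\label{thm:robust}
If $\gamma=o(\tau^{\ell/2}/\log n)$, then for every adversary of strength $\gamma$, Algorithm~\ref{algo}
applied to $\Dt$ satisfies \eqref{eq:ov} w.h.p.
\end{theorem}

\begin{theorem}\label{thm:sharp}
If $\gamma=\Omega(\tau^{\ell/2})$, then w.h.p.\ an adversary of strength $\gamma$ can give $\Dt$ an
eigenvalue of modulus $\Omega(|\mu_2|^\ell)$ whose eigenvectors are asymptotically orthogonal to the first
$r_0$ eigenvectors of $\Dl$. If $\gamma\ge C\tau^{\ell/2}$ for a large enough constant $C$, it can force
the overlap of Algorithm~\ref{algo} to be $o(1)$.
\end{theorem}

The scale $\tau^{\ell/2}$ is the one in the summary and in the proofs of \cite{SM}. The detailed statements
there print $\tau^\ell$; the second part of Theorem~\ref{thm:sharp} shows that this must be a misprint.

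\subsection{Notations and outline of the paper}

Norms are Euclidean or operator norms, and $\preceq$ is the semidefinite order. Implicit constants and
$o(\cdot)$ bounds are deterministic, and uniform over vertices, path lengths and unit test vectors. The
symbol $\widetilde O$ hides powers of $\log n$. A \emph{ball} is an induced subgraph, with its root and its
types, and $S_t(v)$ is the number of vertices at distance $t$ from $v$. We use freely that
$\alpha^{12\ell}\le n^{1-c}$ for some $c>0$ and all large $n$. By \emph{Weyl's inequality} we mean that a
symmetric perturbation of norm $\delta$ moves the ordered eigenvalues of a symmetric matrix, and their
ordered moduli, by at most $\delta$.

Section~\ref{sec:B} treats $\Bl$; the new argument is in Section~\ref{sec:key}. Section~\ref{sec:D} treats
$\Dl$ and its perturbations. The local estimates are proved in Appendix~\ref{app:local}, and
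Theorem~\ref{thm:sharp} in Appendix~\ref{app:sharp}.

\section{Spectral structure of $\Bl$}\label{sec:B}

\subsection{A lemma on independent rank-one matrices}

The Golden--Thompson inequality \cite{Gol,Tho} states that $\tr e^{X+Y}\le\tr(e^Xe^Y)$ for real symmetric
matrices $X,Y$. The method of \cite{AW} turns it into the following Chernoff bound. We need the form with
the semidefinite order, and with leading constant close to $1$.

\begin{lemma}\label{lem:chernoff}
Let $y_1,\dots,y_m$ be independent square-integrable random vectors in $\mathbb R^n$, and let $b>0$ and
$0<\varepsilon\le1$. There is a random variable $Z\ge0$ with $\E Z\le\log(n+1)$ such that, on the event
$\max_i\norm{y_i}^2\le b$,
\[
\sum_iy_iy_i^\top\preceq(1+\varepsilon)\sum_i\E[y_iy_i^\top]+\frac{bZ}{\varepsilon}\,I .
\]
\end{lemma}

\begin{proof}
Let $Y_i=b^{-1}y_iy_i^\top\one_{\norm{y_i}^2\le b}$ and
$X_i=\varepsilon\big(Y_i-(1+\varepsilon)\E Y_i\big)$. Since $0\preceq Y_i\preceq I$, we have $X_i\preceq I$
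and
\[
\E X_i^2=\varepsilon^2\big(\E Y_i^2-(1-\varepsilon^2)(\E Y_i)^2\big)\preceq\varepsilon^2\,\E Y_i=-\E X_i .
\]
As $e^s\le1+s+s^2$ for $s\le1$, it follows that $\E e^{X_i}\preceq I$. Removing the $X_i$ one at a time by
Golden--Thompson and independence gives $\E\tr\exp(\sum_iX_i)\le n$. Let $Z$ be the least nonnegative
number with $\sum_iX_i\preceq ZI$. Then $\E e^Z\le n+1$, so $\E Z\le\log(n+1)$. The claim follows because
$b\,\E Y_i\preceq\E[y_iy_i^\top]$.
\end{proof}

\subsection{Strategy of proof}

We need two elementary facts about neighbourhoods in $G$. Both are proved in Appendix~\ref{app:local}.

\begin{lemma}\label{lem:balls}
Let $b_t=C_0\alpha^t\log n$, with $C_0$ a large constant. The following event $\cE$ holds w.h.p.: for all
$t\le2\ell$, every ball of radius $t$ has at most $b_t$ vertices and at most one cycle.
\end{lemma}

In a graph with at most one cycle, two vertices are joined by at most two self-avoiding paths. Hence on
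$\cE$, for $t\le\ell$,
\begin{equation}\label{eq:rows}
\text{each row of $B^{(t)}$ has entries $\le2$, sum $\le2b_t$ and squared norm $\le4b_t$.}
\end{equation}

\begin{proposition}\label{prop:local}
W.h.p., for all $0\le s\le t\le\ell$,
\begin{align}
\frac1n\langle B^{(s)}\chi_j,B^{(t)}\chi_k\rangle
&=\delta_{jk}\sum_{i=0}^s\alpha^i\mu_k^{s+t-2i}+o(1) &&(j,k\in[r]),\label{eq:gram}\\
\norm{(\Bl-\theta_kI)\Bl\chi_k}&=O\big(\sqrt n\,\alpha^{\ell/2}|\mu_k|^\ell\big)
&&(k\in[r_0]).\label{eq:residual}
\end{align}
Both estimates remain true if any of the letters $B$ are replaced by $D$.
\end{proposition}

These estimates say that the $\varphi_k$ are nearly orthogonal approximate eigenvectors. The real task is
to control all the other directions, and this is done by the next proposition.

\begin{proposition}\label{prop:key}
There is a constant $C$ such that w.h.p., for all unit vectors $x$,
\[
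\norm{\Bl x}^2\le C\Delta^2+\frac Cn\sum_{t=0}^{\ell-1}\sum_{k=1}^r
\alpha^{\ell-t}\langle B^{(t)}\chi_k,x\rangle^2 .
\]
\end{proposition}

Before proving it, we deduce Theorem~\ref{thm:B}. Let $z_1,\dots,z_{r_0}$ be obtained from
$\varphi_1,\dots,\varphi_{r_0}$ by Gram--Schmidt, let $H$ be their span, and let
$\Lambda=\sum_{k\le r_0}\theta_kz_kz_k^\top$.

\begin{proposition}\label{prop:lowrank}
W.h.p., $\norm{\Bl-\Lambda}=O(\Delta)$, and for $k\in[r_0]$,
\begin{equation}\label{eq:approx}
\norm{z_k-\varphi_k}=o(\alpha^{-\ell}),\qquad\norm{(\Bl-\theta_kI)\varphi_k}=O(\alpha^{\ell/2}).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:gram}, $\norm{\Bl\chi_k}^2\sim n\mu_k^\ell\theta_k$ for $k\in[r_0]$, and
$\langle\varphi_j,\varphi_k\rangle=o(|\mu_j\mu_k|^{-\ell})=o(\alpha^{-\ell})$ for $j\ne k$. Together with
\eqref{eq:residual}, this gives \eqref{eq:approx}. Since $\norm\Bl\le2b_\ell$, we also get
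$\norm{(\Bl-\Lambda)z_k}=O(\alpha^{\ell/2})$, which bounds $\Bl-\Lambda$ on $H$.

Now let $x\perp H$ be a unit vector, so that $\Lambda x=0$. For $k\le r_0$ we have $x\perp\Bl\chi_k$, and
expanding the square with \eqref{eq:gram} gives
\[
\frac1n\langle B^{(t)}\chi_k,x\rangle^2
\le\frac1n\norm{B^{(t)}\chi_k-\mu_k^{t-\ell}\Bl\chi_k}^2
=\sum_{i=t+1}^\ell\alpha^i\mu_k^{2t-2i}+o(1)=O(\alpha^t).
\]
For $k>r_0$ the left side is at most $\frac1n\norm{B^{(t)}\chi_k}^2\le(t+1)\alpha^t+o(1)$.
Proposition~\ref{prop:key} now gives $\norm{\Bl x}^2=O(\Delta^2+\ell^2\alpha^\ell)=O(\Delta^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Parts (i) and (ii) follow from Proposition~\ref{prop:lowrank} and Weyl's inequality.

For (iii), put $\delta=\alpha^{\ell/2}|\mu_k|^{-\ell}$. If $j\in J$ then $\theta_j=\theta_k$. For other
$j\in[r_0]$, either $\theta_j=-\theta_k$, or $|\theta_j/\theta_k|$ tends to $0$ or $\infty$. So all but
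$|J|$ eigenvalues of $\Bl$ are at distance at least $|\theta_k|/2$ from $\theta_k$. Expanding $\varphi_j$
in an eigenbasis of $\Bl$ and using \eqref{eq:approx}, we get
\[
\norm{(I-\boldsymbol\xi\boldsymbol\xi^\top)\varphi_j}
\le\frac2{|\theta_k|}\norm{(\Bl-\theta_kI)\varphi_j}=O(\delta)\qquad(j\in J).
\]
Thus $\boldsymbol\varphi=\boldsymbol\xi N+O(\delta)$, where $N=\boldsymbol\xi^\top\boldsymbol\varphi$, and
$N^\top N=\boldsymbol\varphi^\top\boldsymbol\varphi+O(\delta)=I+O(\delta)$. By the polar decomposition,
$N=Q^\top+O(\delta)$ for an orthogonal matrix $Q$.
\end{proof}

\subsection{Ramanujan property of $\Bl$}\label{sec:key}

A self-avoiding path from $u$ is an edge $uv$ followed by a self-avoiding path from $v$ that avoids $u$. If
we ask instead that it avoid a whole set $R\ni u$, the rows indexed by $R$ become independent given the
rest of the graph. If $R$ is a random set of density $\ell^{-2}$, each path is lost with probability only
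$O(1/\ell)$.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $p=\ell^{-2}$ and $q=1-p$. Independently of $(G,\sigma)$, build sets
$V=V_\ell\supset V_{\ell-1}\supset\dots\supset V_0$, where $V_{t-1}$ is obtained from $V_t$ by deleting
each vertex independently with probability $p$. Let $R_t=V_t\setminus V_{t-1}$. Write $\E'$ for the average
over the deletions, with $(G,\sigma)$ fixed.

Let $P_t$ be the $n\times n$ matrix counting the self-avoiding paths of length $t$ with all their vertices
in $V_t$. Thus $P_\ell=\Bl$ and $\norm{P_0}\le1$. For $u\in R_t$, let $a_u$ be the indicator vector of the
neighbours of $u$ in $V_{t-1}$, and set
\[
y_u=P_{t-1}a_u .
\]
Then $y_u(w)$ counts the self-avoiding paths of length $t$ from $u$ to $w$ whose $t$ vertices other than
$u$ lie in $V_{t-1}$. In particular $\norm{y_u}^2\le4b_t$ on $\cE$, by \eqref{eq:rows}.

\medskip\noindent\emph{Step 1: the vectors $y_u$ are independent.}
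Fix $1\le t\le\ell$. Condition on all the sets $V_s$, and on the types and edges inside $V_{t-1}$. This
determines $P_{t-1}$. The vectors $a_u$, $u\in R_t$, are then independent, and $\sigma(u)$ still has law
$\pi$. By \eqref{eq:basis}, for distinct $v,w\in V_{t-1}$, the conditional moments are
\[
\E[a_u(v)^2]=\frac\alpha n,\qquad
\E[a_u(v)a_u(w)]=\frac1{n^2}\sum_i\pi_iW_{i\sigma(v)}W_{i\sigma(w)}
=\frac1{n^2}\sum_k\mu_k^2\chi_k(v)\chi_k(w).
\]
Therefore $\E[y_uy_u^\top]\preceq\Gamma_t/n$, where
\[
\Gamma_t=\alpha P_{t-1}^2+\frac1n\sum_k\mu_k^2\,(P_{t-1}\chi_k)(P_{t-1}\chi_k)^\top .
\]
Apply Lemma~\ref{lem:chernoff} conditionally, with $\varepsilon=1/\ell$ and $b=4b_t$. We get $Z_t\ge0$ with
$\E Z_t\le\log(n+1)$ such that, on $\cE$,
\begin{equation}\label{eq:step1}
\sum_{u\in R_t}y_uy_u^\top\preceq\Big(1+\frac1\ell\Big)\frac{|R_t|}n\,\Gamma_t+4\ell b_tZ_t\,I .
\end{equation}
The variable $\sum_{t}\E'Z_t$ depends only on $(G,\sigma)$ and has mean $O(\log^2n)$. By Markov's
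inequality it is at most $\log^3n$ w.h.p.

From now on, fix $(G,\sigma)\in\cE$ satisfying this bound, and then fix a unit vector $x$. Only the
deletions remain random. We derive a recursion for
\[
f_t=\E'\norm{P_tx}^2,\qquad\text{where } f_0\le1\text{ and }f_\ell=\norm{\Bl x}^2 .
\]

\noindent\emph{Step 2: the left side of \eqref{eq:step1}.}
Given $V_t$, a vertex $u\in V_t$ belongs to $R_t$ with probability $p$. Given this as well, each path
counted in row $u$ of $P_t$ is counted in $y_u$ with probability $q^t$. So $\langle y_u,x\rangle$ has
conditional mean $q^t(P_tx)(u)$. The rows of $P_t$ outside $V_t$ vanish, so Jensen's inequality gives
\begin{equation}\label{eq:step2}
\E'\sum_{u\in R_t}\langle y_u,x\rangle^2\ge p\,q^{2t}f_t .
\end{equation}

\noindent\emph{Step 3: the right side of \eqref{eq:step1}.}
The vertices belong to $V_{t-1}$ independently and with equal probabilities. Hence
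$\E'P_{t-1}=cB^{(t-1)}$ for some $c\in[0,1]$. The coordinates of $P_{t-1}\chi_k$ are $O(b_\ell)$, and two
of them are independent if their vertices are at distance more than $2\ell$. The covariance matrix of
$P_{t-1}\chi_k$ thus has absolute row sums, and therefore norm, $O(b_\ell^2b_{2\ell})=o(n)$. It follows
that
\begin{equation}\label{eq:step3}
\E'[x^\top\Gamma_tx]\le\alpha f_{t-1}+g_{t-1}+o(1),\qquad\text{where }
g_t=\frac1n\sum_k\mu_k^2\langle B^{(t)}\chi_k,x\rangle^2 .
\end{equation}
Next, $|R_t|$ is stochastically dominated by $\mathrm{Bin}(n,p)$, so $\E'(|R_t|/n-p)_+\le n^{-1/2}$. Since
$0\le x^\top\Gamma_tx=O(b_\ell^2)$ and $b_\ell^2n^{-1/2}=o(p)$,
\begin{equation}\label{eq:step3b}
\E'\Big[\frac{|R_t|}n\,x^\top\Gamma_tx\Big]\le p\,\big(\E'[x^\top\Gamma_tx]+o(1)\big).
\end{equation}

\noindent\emph{Step 4: iteration.}
Evaluate \eqref{eq:step1} at $x$, apply $\E'$, and insert \eqref{eq:step2}--\eqref{eq:step3b}. After
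dividing by $pq^{2t}$,
\[
f_t\le\Big(1+\frac1\ell\Big)q^{-2t}\Big(\alpha f_{t-1}+g_{t-1}+4\ell^3b_t\,\E'Z_t+o(1)\Big).
\]
The product of all the prefactors is $(1+1/\ell)^\ell q^{-\ell(\ell+1)}$, which tends to $e^2$. As
$\alpha^{\ell-t}b_t=b_\ell$, we conclude that
\[
f_\ell=O\Big(\alpha^\ell+\sum_{t=0}^{\ell-1}\alpha^{\ell-1-t}g_t+\ell^3b_\ell\sum_{t=1}^\ell\E'Z_t\Big).
\]
The last term is $O(\alpha^\ell\log^7n)=O(\Delta^2)$.
\end{proof}

\subsection{The reconstruction algorithm}

Theorem~\ref{thm:algo} is the case $X=\Bl$ of the next lemma.

\begin{lemma}\label{lem:round}
Under the assumptions of Theorem~\ref{thm:algo}, let $X$ be a random symmetric matrix such that
$\norm{X-\Lambda}=o(|\mu_2|^\ell)$ w.h.p. Then Algorithm~\ref{algo} applied to $X$ satisfies \eqref{eq:ov}
w.h.p.
\end{lemma}

\begin{proof}
Let $m_i=\frac1n\sum_{v:\sigma(v)=i}\xi(v)\one_{|\xi(v)|\le K}$. Each type has $n/r+o(n)$ vertices w.h.p.
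By Chebyshev's inequality for the coins of the algorithm, the vertices of type $i$ with label $1$ make up a
fraction $\frac1{2r}+\frac{m_i}{2K}+o(1)$ of $V$, and those with label $2$ a fraction
$\frac1{2r}-\frac{m_i}{2K}+o(1)$. So w.h.p., whatever the input matrix,
\begin{equation}\label{eq:ovformula}
\ov(\sigma,\hat\sigma)=\frac{\max_im_i-\min_im_i}{2K}+o(1).
\end{equation}

By Weyl's inequality $|\lambda_2(X)|\sim|\theta_2|$. Moreover
$\norm{(\Lambda-\lambda_2(X)I)\xi}=o(|\theta_2|\sqrt n)$. Let $L=\{k:|\mu_k|=|\mu_2|\}$, which does not
contain $1$. The eigenvalues of $\Lambda$ other than $\theta_k$, $k\in L$, are at distance
$\Omega(|\theta_2|)$ from $\lambda_2(X)$. Hence $\xi/\sqrt n$ is within $o(1)$ of
$\sum_{k\in L}c_k\varphi_k$, for some coefficients with $\sum c_k^2=1$. For $j,k\in L$, \eqref{eq:gram}
gives
\[
n^{-1/2}\langle\chi_j,\varphi_k\rangle=\delta_{jk}\sgn(\mu_k^\ell)\sqrt{1-1/\tau}+o(1).
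\]
The function $\phi=\sum_{k\in L}c_k\sgn(\mu_k^\ell)\phi_k$ therefore satisfies
\[
\frac1n\sum_v\xi(v)\phi(\sigma(v))=\sqrt{1-1/\tau}+o(1),\qquad\sum_i\phi(i)=0,\qquad\sum_i\phi(i)^2=r .
\]
In particular $\max|\phi|\le\sqrt r$ and $\sum_i|\phi(i)|\le r$. Since
$\sum_v|\xi(v)|\one_{|\xi(v)|>K}\le\norm\xi^2/K=n/K$, we obtain
\[
\sqrt{1-1/\tau}-\frac{\sqrt r}K-o(1)\le\sum_i\phi(i)m_i\le\frac r2\big(\max_im_i-\min_im_i\big).
\]
With \eqref{eq:ovformula}, this is \eqref{eq:ov}.
\end{proof}

\section{Study of the matrix $\Dl$}\label{sec:D}

\subsection{From $\Bl$ to $\Dl$}

A short cycle and an adversary have the same effect: they change only the entries $(u,v)$ for which a short
path from $u$ to $v$ meets a small set. The following is the bound of \cite{SM} for such matrices.

\begin{lemma}\label{lem:schur}
Let $\cK\subset V$, and suppose that for $0\le t\le\ell$ at most $\beta\alpha^t$ vertices are at distance
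$t$ from $\cK$. If $E$ is symmetric and $|E_{uv}|\le\one_{d(u,\cK)+d(v,\cK)\le\ell}$, then
$\norm E\le\beta\alpha^{\ell/2}/(1-\alpha^{-1/2})$.
\end{lemma}

\begin{proof}
Restrict to the vertices within distance $\ell$ of $\cK$, and let $w_u=\alpha^{-d(u,\cK)/2}$. Then
\[
\sum_v|E_{uv}|\frac{w_v}{w_u}\le\frac{\beta}{w_u}\sum_{t=0}^{\ell-d(u,\cK)}\alpha^{t/2}
\le\frac{\beta\alpha^{\ell/2}}{1-\alpha^{-1/2}} .
\]
These are the absolute row sums of a matrix similar to $E$, so they bound its eigenvalues.
\end{proof}

\begin{proposition}\label{prop:BD}
On $\cE$, we have $\norm{\Bl-\Dl}=O(\alpha^{\ell/2}\log^2n)$.
\end{proposition}

\begin{proof}
If $\Bl_{uv}\ne\Dl_{uv}$, then $u$ and $v$ are joined by two distinct self-avoiding paths of length at most
$\ell$. Their union contains a cycle $\cC$ of length at most $2\ell$, and $d(u,\cC)+d(v,\cC)\le\ell$. The
sets $\{u:d(u,\cC)\le\ell\}$ attached to distinct cycles of length at most $2\ell$ are disjoint, since a
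common vertex would have both cycles in its ball of radius $2\ell$. So $\Bl-\Dl$ is block diagonal, with
one block for each such cycle and zeros elsewhere. Its entries lie in $[0,2]$. Apply Lemma~\ref{lem:schur}
to each block divided by $2$, with $\cK=\cC$ and $\beta=2\ell C_0\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Propositions~\ref{prop:lowrank} and~\ref{prop:BD} give $\norm{\Dl-\Lambda}=O(\Delta)$, and
Proposition~\ref{prop:local} gives $\norm{(\Dl-\theta_kI)\varphi_k}=O(\alpha^{\ell/2})$. The proof of
Theorem~\ref{thm:B} thus applies unchanged, and so does Lemma~\ref{lem:round}. Finally, \eqref{eq:gram}
with mixed letters gives $\norm{\Bl\chi_k-\Dl\chi_k}^2=o(n)$. Defining $\varphi_k$ with $\Dl$ therefore
changes it by $o(|\mu_k|^{-\ell})$.
\end{proof}

\subsection{Stability to graph perturbation}

\begin{proposition}\label{prop:pert}
If the adversary alters edges only inside $\cK$, then
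$|\Dt_{uv}-\Dl_{uv}|\le\one_{d(u,\cK)+d(v,\cK)\le\ell}$. On $\cE$, it follows that
$\norm{\Dt-\Dl}=O(|\cK|\,\alpha^{\ell/2}\log n)$.
\end{proposition}

\begin{proof}
A shortest path to $\cK$ uses no edge inside $\cK$, so distances to $\cK$ are the same in both graphs. If
$\Dt_{uv}\ne\Dl_{uv}$, the distances from $u$ to $v$ in the two graphs differ, and the smaller one is at
most $\ell$. A path realizing it must use an altered edge, so it meets $\cK$. This proves the first claim.
The second is Lemma~\ref{lem:schur} with $\beta=|\cK|C_0\log n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Since $\tau^{\ell/2}\alpha^{\ell/2}=|\mu_2|^\ell$, we have w.h.p., for all perturbations at once,
\[
\norm{\Dt-\Lambda}=O(\Delta+\gamma\,\alpha^{\ell/2}\log n)=o(|\mu_2|^\ell).
\]
Lemma~\ref{lem:round} concludes the proof.
\end{proof}

\appendix

\section{Proofs of Lemma~\ref{lem:balls} and Proposition~\ref{prop:local}}\label{app:local}

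Estimates of this kind appear in \cite{Mas,BLM}. We need only a few of them, and prove them in full.

\subsection{Local structure of $G$}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
By Chebyshev's inequality for the sizes of the blocks, w.h.p.\ every vertex has expected degree at most
$a=\alpha+n^{-1/3}$ given the types. Condition on such types, and run a breadth-first search from $v$,
testing each vertex only against the vertices not yet discovered. Given the first $t$ generations,
$S_{t+1}=S_{t+1}(v)$ is at most a sum of independent Bernoulli variables of total mean at most $aS_t$. As
$e^y-1\le y+y^2$ on $[0,1]$, for $0\le s\le1$ we get
\[
\E\exp\big(sS_{t+1}/a^{t+1}\big)\le\E\exp\big(s(1+\alpha^{-t-1})S_t/a^t\big).
\]
Iterating from $s=c:=\prod_{i\ge1}(1+\alpha^{-i})^{-1}>0$ yields
\begin{equation}\label{eq:exp}
\E\exp(cS_t/a^t)\le e\qquad\text{for all }t .
\end{equation}
So $S_t(v)\le2c^{-1}a^t\log n$ except with probability $e/n^2$. We have $a^t\le2\alpha^t$ for $t\le2\ell$
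and large $n$. A union bound over $v$ and $t$, and a geometric sum, give the bound on the sizes of the
balls.

Now condition also on the search tree of depth $2\ell$, and suppose that it has at most $b_{2\ell}$
vertices. Each pair of its vertices that is not a tree edge is either known to be absent or untested. The
untested pairs are edges independently, with probability $O(1/n)$. So the ball has two or more additional
edges with probability $O(b_{2\ell}^4/n^2)=o(1/n)$. A union bound over $v$ ends the proof.
\end{proof}

Let $T$ be the following random tree. Its root $o$ has a type of law $\pi$. A vertex of type $i$ has a
$\mathrm{Poi}(\alpha)$ number of children, whose types are independent with law $(\pi_jW_{ij}/\alpha)_j$.
The proof of \eqref{eq:exp} applies to the generation sizes $S_t$ of $T$, with $a=\alpha$. In particular
\begin{equation}\label{eq:fourth}
\E S_t^4=O(\alpha^{4t}).
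\end{equation}

\begin{lemma}\label{lem:transfer}
Let $F(G,v)$ depend only on the isomorphism class of the ball of radius $2\ell$ around $v$, and suppose
that $|F|\le n^{1/3}$. Then, uniformly in $F$,
\[
\E\Big(\frac1n\sum_vF(G,v)-\E F(T,o)\Big)^2=O(\alpha^{4\ell}n^{-1/3}).
\]
\end{lemma}

\begin{proof}
Fix $v\ne v'$. When a ball is a tree, order the children of each vertex by their labels in $[n]$. Consider
two ordered typed trees of depth at most $2\ell$, with $m$ vertices in total, of which $m'$ have depth less
than $2\ell$. Let $c_u$ be the number of children of $u$, and put
\[
\omega=\prod_{\text{vertices }u}\frac{\pi_{\sigma(u)}}{c_u!}\ \prod_{\text{edges }uw}W_{\sigma(u)\sigma(w)} .
\]
Two independent copies of $T$, cut at depth $2\ell$, equal this pair with probability
$\omega e^{-\alpha m'}$.

In $G$, there are $(n-2)\cdots(n-m+1)/\prod_uc_u!$ ways to give distinct labels to the non-root vertices,
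increasing among siblings. For each of them, the required types and edges occur with probability
$n^{2-m}\omega\prod_uc_u!$. Given this, there is no other edge among the $m$ vertices with probability
$1-O(m^2/n)$. Independently, each remaining vertex, whose type is still random, is adjacent to none of the
$m'$ inner vertices with probability at least $1-\alpha m'/n$. So the balls around $v$ and $v'$ equal the
given pair with probability at least
\[
\omega e^{-\alpha m'}(1-Cm^2/n)
\]
for a large constant $C$; this is trivial when $Cm^2\ge n$.

Summing over pairs of trees and using \eqref{eq:fourth}, the two balls are within total variation distance
$C\,\E[m^2]/n=O(\alpha^{4\ell}/n)$ of two independent copies of $T$ cut at depth $2\ell$. Now expand the
square in the statement. Each pair $v\ne v'$ contributes $n^{-2}\cdot O(n^{2/3}\alpha^{4\ell}/n)$, and the
diagonal contributes $O(n^{-1/3})$ in total.
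\end{proof}

\subsection{Second moments on the tree}

Write $|u|$ for the depth of $u\in T$, $T_u$ for the subtree rooted at $u$, $\cF_t$ for the $\sigma$-field
of generations $0$ to $t$, and $\norm\cdot_2$ for the $L^2$ norm of a random variable. Let
\[
N_{k,t}=\sum_{|u|=t}\chi_k(u)=(B^{(t)}\chi_k)(o),\qquad\text{so that }N_{1,t}=S_t .
\]

\begin{lemma}\label{lem:tree}
On $T$, for $s\le t$ and $j,k\in[r]$,
\begin{equation}\label{eq:treegram}
\E[N_{j,s}N_{k,t}]=\delta_{jk}\sum_{i=0}^s\alpha^i\mu_k^{s+t-2i}.
\end{equation}
For $k\in[r_0]$, we also have
$\norm{(\Bl\Bl\chi_k)(o)-\theta_kN_{k,\ell}}_2=O(\alpha^{\ell/2}|\mu_k|^\ell)$.
\end{lemma}

\begin{proof}
Generation $t$ has on average $\alpha^t\pi_i$ vertices of type $i$. Given $\cF_{t-1}$, the numbers of
vertices of each type in it are independent Poisson variables. By \eqref{eq:basis},
\[
\E[N_{k,t}\mid\cF_{t-1}]=\mu_kN_{k,t-1},\qquad
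\E\operatorname{Cov}(N_{j,t},N_{k,t}\mid\cF_{t-1})=\alpha^t\delta_{jk},\qquad
\E[N_{j,0}N_{k,0}]=\delta_{jk},
\]
and \eqref{eq:treegram} follows by induction. Now fix $k\in[r_0]$ and drop it from the notation. By
\eqref{eq:treegram}, for $t\le\ell$,
\begin{equation}\label{eq:L2}
\norm{S_t}_2=O(\alpha^t),\qquad\norm{N_t}_2=O(|\mu|^t),\qquad
\norm{N_t-\mu^{t-\ell}N_\ell}_2=O(\alpha^{t/2}).
\end{equation}
The same bounds hold given the type of the root, since all $\pi_i>0$.

The quantity $(\Bl\Bl\chi)(o)$ is the sum of $\chi(w)$ over the pairs $(v,w)$ with $|v|=d(v,w)=\ell$. If
the last common ancestor $u$ of such a pair has depth $t$, then $v$ and $w$ are respectively $\ell-t$ and
$t$ generations below $u$. Therefore
\[
(\Bl\Bl\chi)(o)=\sum_{t=0}^\ell\sum_{|u|=t}h_t(T_u),
\]
where $h_0(T)=S_\ell\,\chi(o)$, $h_\ell(T)=N_\ell$, and for $0<t<\ell$,
\[
h_t(T)=\sum_{|u|=|u'|=1,\ u\ne u'}S_{\ell-t-1}(T_u)\,N_{t-1}(T_{u'}).
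\]
Given $\sigma(o)$, the subtrees of the root are a $\mathrm{Poi}(\alpha)$ number of i.i.d.\ trees. So the
number of terms in the last sum has mean $\alpha^2$ and bounded second moment. Each term is a product of
two independent factors, with means $\alpha^{\ell-t-1}$ and $\mu^t\chi(o)/\alpha$. With \eqref{eq:L2}, this
gives
\[
\E[h_t\mid\sigma(o)]=\alpha^{\ell-t}\mu^t\chi(o),\qquad\norm{h_t}_2=O(\alpha^{\ell-t}|\mu|^t),
\]
and both formulas clearly hold for $t=0$ and $t=\ell$ as well. Given $\cF_t$, the trees $T_u$ with $|u|=t$
are independent, so conditional variances add up:
\[
\Big\|\sum_{|u|=t}h_t(T_u)-\alpha^{\ell-t}\mu^tN_t\Big\|_2\le\alpha^{t/2}\norm{h_t}_2
=O(\alpha^{\ell-t/2}|\mu|^t).
\]
By \eqref{eq:L2}, replacing $N_t$ by $\mu^{t-\ell}N_\ell$ adds an error of the same order. Now sum over
$t$. The coefficient of $N_\ell$ is $\sum_t\alpha^{\ell-t}\mu^{2t-\ell}=\theta$. Since $|\mu|>\sqrt\alpha$,
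the errors form a geometric series with sum $O(\alpha^{\ell/2}|\mu|^\ell)$.
\end{proof}

\subsection{From the tree to the matrices}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Consider the $O(\ell^2)$ functions
\[
F(G,v)=(B^{(s)}\chi_j)(v)\,(B^{(t)}\chi_k)(v),\qquad
F'(G,v)=\big((\Bl-\theta_kI)\Bl\chi_k\big)(v)^2,
\]
together with their variants in which some letters $B$ are replaced by $D$. All of them depend only on the
ball of radius $2\ell$ around $v$. On $T$ we have $B^{(t)}=D^{(t)}$, so their means there are given by
Lemma~\ref{lem:tree}.

Replace each function by $0$ wherever its modulus exceeds $n^{1/3}$. On $\cE$ this changes nothing in $G$,
because the functions are $O(b_\ell^4)=o(n^{1/3})$ by \eqref{eq:rows}. On $T$ it can only decrease $\E F'$.
It changes $\E F$ by at most $n^{-1/3}\E F^2=O(n^{-1/3}\alpha^{4\ell})=o(1)$, by \eqref{eq:fourth} and
$|F|=O(S_sS_t)$.

The bound in Lemma~\ref{lem:transfer} is at most a negative power of $n$. By Chebyshev's inequality and a
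union bound, w.h.p.\ the average over $v$ of every truncated function is within $o(1)$ of its mean on $T$.
This gives \eqref{eq:gram} and \eqref{eq:residual}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

As in \cite{SM}, we select distant vertices with large neighbourhoods. Call $v$ \emph{regular} if
$S_{\ell-1}(v)\ge\alpha^{\ell-1}/2$ and $S_t(v)\le C_1\alpha^t$ for all $t\le\ell$. On $T$, the sequence
$S_t/\alpha^t$ is a nonnegative martingale of mean $1$, bounded in $L^2$. By the Paley--Zygmund and Doob
inequalities, if $C_1$ is a large constant then the root is regular with probability bounded away from $0$.
By Lemma~\ref{lem:transfer}, $G$ has $\Omega(n)$ regular vertices w.h.p.

Fix $\eta>0$ and let $m=\lfloor\eta\tau^{\ell/2}\rfloor=O(\alpha^{\ell/2})$. Since $mb_{2\ell}=o(n)$, we
can greedily choose a set $\cK$ of $m$ regular vertices at mutual distances greater than $2\ell$. The
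adversary turns $\cK$ into a clique. Let $E=\Dt-\Dl$.

\medskip\noindent\emph{The size of $E$.}
Proposition~\ref{prop:pert} and Lemma~\ref{lem:schur} with $\beta=C_1m$ give
$\norm E=O(m\alpha^{\ell/2})$. Conversely, a vertex at distance $\ell-1$ from one vertex of $\cK$ is now at
distance $\ell$ from the $m-1$ others, and was further from them before. So $E\one_\cK$ has at least
$m\alpha^{\ell-1}/2$ coordinates equal to $m-1$, and $\norm E\ge(m-1)(\alpha^{\ell-1}/2)^{1/2}$. Hence
there are constants $c_2,C_2>0$, independent of $\eta$, such that for large $n$,
\begin{equation}\label{eq:Esize}
c_2\eta\,|\mu_2|^\ell\le\norm E\le C_2\eta\,|\mu_2|^\ell .
\end{equation}

\noindent\emph{A localized eigenvector.}
The matrix $E$ is supported on $U\times U$, where $U=\{u:d(u,\cK)\le\ell\}$ has size at most
$mb_\ell=\widetilde O(\alpha^{3\ell/2})$. By \eqref{eq:rows}, the coordinates of $\varphi_k$ are
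$\widetilde O(\alpha^{\ell/2}n^{-1/2})$. Together with \eqref{eq:approx}, this shows that the restrictions
of $\varphi_k$ and $z_k$ to $U$ have norm $o(\alpha^{-\ell})$. Let $\Lambda'$ be $\Lambda$ with its rows
and columns in $U$ set to zero. Then
\[
\norm{\Lambda-\Lambda'}=o(1),\qquad\norm{\Dt-(E+\Lambda')}=O(\Delta),
\]
and $E$ and $\Lambda'$ occupy complementary diagonal blocks. By Weyl's inequality, $\Dt$ has an eigenvalue
$\lambda$ with $|\lambda|=\norm E+O(\Delta)$.

After division by $|\mu_2|^\ell$, the moduli of the eigenvalues of $\Lambda'$ tend to $\infty$ (for the
first one only), to $\tau/(\tau-1)$, or to $0$. Suppose that $C_2\eta<1$ or $c_2\eta>\tau/(\tau-1)$. By
\eqref{eq:Esize}, any such $\lambda$ is then at distance $\Omega(|\mu_2|^\ell)$ from the spectrum of
$\Lambda'$. Let $x$ be a unit eigenvector for $\lambda$, and let $x'$ be $x$ with its coordinates in $U$
set to zero. The eigenvalue equation outside $U$ gives $\norm{(\Lambda'-\lambda I)x'}=O(\Delta)$, so
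$\norm{x'}=o(1)$.

\medskip\noindent\emph{Conclusion.}
If $\gamma=\Omega(\tau^{\ell/2})$, take $\eta$ so small that $m\le\gamma$ and $C_2\eta<1$. By
Theorem~\ref{thm:D}, the first $r_0$ unit eigenvectors of $\Dl$ are within $o(1)$ of $H$, so their
restrictions to $U$ have norm $o(1)$. Their inner products with $x$ are thus $o(1)$, which proves the first
claim.

For the second claim, take $\eta$ with $c_2\eta>\tau/(\tau-1)$, and let $C=\eta$. The second largest
modulus of an eigenvalue of $E+\Lambda'$ is then $\norm E$, so we may take $\lambda=\lambda_2(\Dt)$. The
vector $\xi=\sqrt n\,x$ used by the algorithm satisfies
\[
\sum_v|\xi(v)|\le\sqrt{n|U|}+n\norm{x'}=o(n).
\]
By \eqref{eq:ovformula}, the overlap is $o(1)$. \qed

\end{document}
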